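\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Sch}{\mathbf S}
\newcommand{\calN}{\mathcal N}
\newcommand{\calM}{\mathcal M}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A sharp localization principle for Hankel operators}
\author{Claude}
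\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and Yafaev proved that Hankel operators whose symbols have disjoint singular supports contribute independently to the power asymptotics of the singular values of their sum. We find the exact condition for this independence. It involves the hyperbolic area $\calN(\eps)$ of the set of positions and scales at which two of the symbols are simultaneously rough at level $\eps$. For arbitrary bounded symbols, the singular value counting functions add up with an error controlled by $\calN$. For operators with singular values $O(n^{-1/p})$, $p\ne2$, independence holds for all choices of signs in the sum if and only if $\calN(\eps)=o(\eps^{-p})$. The exponent $p=2$ is a true exception and is treated separately. Applications include singular values decaying faster than any power, and integral Hankel operators with kernels singular both at the origin and at a positive point.
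\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Sums of Hankel operators on the unit circle}
Let $H^2\subset L^2(\bbT)$ be the Hardy space of the unit disc $\bbD$, with the Lebesgue measure on $\bbT$ normalized. Denote by $P_+$ the orthogonal projection onto $H^2$ and put $(Wu)(\zeta)=u(\bar\zeta)$. A symbol $\omega\in L^\infty(\bbT)$ defines the Hankel operator
$$
H(\omega)u=P_+(\omega Wu),\qquad u\in H^2 .
$$
For a bounded operator $A$, let $n(\eps;A)$ be the rank of the spectral projection of $|A|$ for $(\eps,\infty)$. If $A$ is compact, this is the number of singular values $s_n(A)$ exceeding $\eps$. Throughout the paper $L\ge2$ and
$$
\omega_1,\dots,\omega_L\in L^\infty(\bbT),\qquad H_\ell=H(\omega_\ell),\qquad H=H_1+\dots+H_L .
$$

The localization principle of A.~Pushnitski and D.~Yafaev \cite[Theorem~1.1]{PY1} concerns symbols with pairwise disjoint $C^\infty$ singular supports. It asserts that for every $p>0$
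\begin{equation}\label{a1}
\begin{split}
\limsup_{n\to\infty}ns_n(H)^p&\le\sum_\ell\limsup_{n\to\infty}ns_n(H_\ell)^p,\\
\liminf_{n\to\infty}ns_n(H)^p&\ge\sum_\ell\liminf_{n\to\infty}ns_n(H_\ell)^p .
\end{split}
\end{equation}
When the limits for the individual terms exist, this gives
\begin{equation}\label{a2}
\lim_{n\to\infty}ns_n(H)^p=\sum_\ell\lim_{n\to\infty}ns_n(H_\ell)^p .
\end{equation}
Our aim is to replace disjointness by a necessary and sufficient condition, and to estimate the remainder for arbitrary symbols.

Let us call the sum $H=H_1+\dots+H_L$ \emph{$p$-localized} if for every $\kappa>1$
\begin{equation}\label{a3}
\sum_\ell n(\kappa\eps;H_\ell)-o(\eps^{-p})\le n(\eps;H)\le\sum_\ell n(\eps/\kappa;H_\ell)+o(\eps^{-p}),\quad\eps\to0 .
\end{equation}
For compact operators \eqref{a3} implies \eqref{a1}. It is equivalent to \eqref{a2} if the limits on the right of \eqref{a2} exist and are finite.

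\subsection{The localization principle and its converse}
For $z=re^{i\theta}\in\bbD$ we put
$$
\delta=\delta(z)=1-r,\qquad d\lambda=\delta^{-2}\,dr\,d\theta,\qquad
g_{j,z}(\zeta)=\frac{\delta^{j+1/2}}{(1-\bar z\zeta)^{j+1}} .
$$
Away from the origin $\lambda$ is comparable with the hyperbolic area. Note that $\|g_{j,z}\|\le1$. Fix an integer $k\ge1$, write $g_z=g_{k,z}$, and define
$$
\rho(z;\omega)=\|H(\omega)g_z\| .
$$
In terms of the symbol (see Section~\ref{sec.e1}),
\begin{equation}\label{a4}
\rho(z;\omega)^2=\min_{\deg\mathsf P\le k}\int_\bbT\bigl|\zeta^{k+1}(P_+\omega)(\zeta)-\mathsf P(\zeta)\bigr|^2\frac{\delta^{2k+1}}{|\zeta-\bar z|^{2k+2}}\frac{|d\zeta|}{2\pi}.
\end{equation}
Thus $\rho$ is an error of polynomial approximation at the position $e^{-i\theta}$ and the scale $\delta$. Set $\rho_\ell(z)=\rho(z;\omega_\ell)$. We measure the overlap of the symbols by
$$
\mu(z)=\max_{j\ne\ell}\min\{\rho_j(z),\rho_\ell(z)\},\qquad
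\calN_k(\eps)=\lambda\{z\in\bbD:\mu(z)>\eps\}.
$$

The first theorem says that the operators $H_\ell$ become exactly orthogonal after perturbations controlled by the overlap alone. They need not be compact, and their norms do not enter the estimate.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. For all $\omega_1,\dots,\omega_L\in L^\infty(\bbT)$ and $k\ge1$ there are orthogonal projections $E_\ell,F_\ell$ in $H^2$ such that $\sum_\ell E_\ell=\sum_\ell F_\ell=I$ and the operators $K_\ell=H_\ell-F_\ell H_\ell E_\ell$ satisfy
\begin{equation}\label{a5}
n(LC^k\eps;K_\ell)\le Ck\,\calN_k(\eps),\qquad\eps>0 .
\end{equation}
If all $H_\ell$ are self-adjoint, one can take $F_\ell=E_\ell$. For all $\tau,\eps>0$ and $\tau'=\tau+L^2C^k\eps$ we have
\begin{equation}\label{a6}
\begin{split}
n(\tau';H)&\le\sum_\ell n(\tau;H_\ell)+CLk\,\calN_k(\eps),\\
\sum_\ell n(\tau';H_\ell)&\le n(\tau;H)+CLk\,\calN_k(\eps).
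\end{split}
\end{equation}
In particular, if $\calN_k(\eps)=o(\eps^{-p})$ as $\eps\to0$ for some $k$, then the sum $H_1+\dots+H_L$ is $p$-localized.
\end{theorem}

The second theorem shows that the last condition is the right one. We write $A\in\Sch_{p,\infty}$ if $s_n(A)=O(n^{-1/p})$, and $A\in\Sch^0_{p,\infty}$ if $s_n(A)=o(n^{-1/p})$.

\begin{theorem}\label{thm2}
Let $p>0$, $H_1,\dots,H_L\in\Sch_{p,\infty}$, and let $k\ge1$ satisfy $k+1/2>1/p$. Consider the conditions:
\begin{enumerate}[\rm(i)]
\item $\calN_k(\eps)=o(\eps^{-p})$ as $\eps\to0$;
\item $H_j^*H_\ell\in\Sch^0_{p/2,\infty}$ for all $j\ne\ell$;
\item the sum $\pm H_1\pm\dots\pm H_L$ is $p$-localized for every choice of signs.
\end{enumerate}
Then {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $p\ne2$, all three conditions are equivalent.
\end{theorem}

For $p=2$ the overlap need not be small, because cancellations within it can suffice. In the next statement $G_z$ is the explicit bounded multiple of $g_{k+1,z}$ given by \eqref{b3}, and
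$$
\mathcal I(\eps)=2\sum_{j<\ell}\operatorname{Re}\int_{\{\mu>\eps\}}(H_jG_z,H_\ell G_z)\,d\lambda(z).
$$

\begin{theorem}\label{thm3}
Let $p=2$ and $k\ge1$.
\begin{enumerate}[\rm(a)]
\item If $H_1,\dots,H_L\in\Sch_{2,\infty}$, then
$$
\sum_{n\le N}s_n(H)^2=\sum_\ell\sum_{n\le N}s_n(H_\ell)^2+\mathcal I(N^{-1/2})+O(1),\qquad N\to\infty .
$$
Hence, if the limits on both sides of \eqref{a2} exist, then \eqref{a2} holds if and only if $\mathcal I(N^{-1/2})=o(\log N)$.
\item There are Hankel operators $H_1,H_2\in\Sch_{2,\infty}$ such that \eqref{a2} holds for the sum $c_1H_1+c_2H_2$ with any $c_1,c_2\in\bbC$, while conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm2} fail.
\end{enumerate}
\end{theorem}

In the last assertion of (a) the existence of the limit for $H$ is an assumption. We do not have a criterion for it when $p=2$.

\subsection{Discussion}
If the singular supports are disjoint, then $\calN_k(\eps)=O(\eps^{-1/k})$ for all $k$ (Theorem~\ref{thm.e}). So Theorem~\ref{thm1} contains \cite[Theorem~1.1]{PY1}. In the self-adjoint case, the choice $F_\ell=E_\ell$ gives \eqref{a6} for the positive and for the negative eigenvalues separately, which extends \cite[Theorem~3.2]{PY2}.

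The explicit dependence on $k$ allows us to let $k$ grow as $\eps\to0$, and so to leave the power scale. If the analytic singular supports are disjoint, the remainder becomes $O(\log(1/\eps))$, and this order is optimal.

The order of the bound \eqref{a5} cannot be improved in general. Suppose that $L=2$, $H_1=H_2$ and $s_n(H_1)\asymp n^{-1/p}$ with $k+1/2>1/p$. Then $\calN_k(\eps)=O(\eps^{-p})$ by \eqref{c5}. On the other hand, $H_1=K_1E_2+K_2E_1$ for any choice of the projections, so $K_1$ and $K_2$ cannot both lie in $\Sch^0_{p,\infty}$. The signs in Theorem~\ref{thm2} are also needed: a single sum satisfies \eqref{a2} by accident if $H_1$ has power asymptotics and $H_2=cH_1$ with $|1+c|^p=1+|c|^p$.

To prove Theorem~\ref{thm1}, we assign each point of the disc to the symbol that is roughest there. A resolution of the identity in $H^2$ turns this assignment into a self-adjoint operator, and the $E_\ell$ are its spectral projections. The main analytic step is Theorem~\ref{thm.b}. It bounds the part of a Hankel operator associated with an \emph{arbitrary} subset of the disc by the supremum of $\rho$ over that subset.

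\subsection{Related work}
Separation of singularities appears in the work of Power \cite{Power} on the essential spectrum and of Howland \cite{Howland} on the absolutely continuous spectrum. The versions for singular values and eigenvalues are in \cite{PY1,PY2}. They rest on the abstract implication (ii)$\Rightarrow$(iii), which goes back to Birman and Solomyak \cite{BS}; see also \cite[Theorem~2.2]{PY1}. Our Theorem~\ref{thm.c} reverses this implication. It is an asymptotic analogue of the case of equality in McCarthy's inequalities \cite{McC}, and it uses the Gram matrix that appears in \cite{PY1}.

Compact products of two Hankel operators were described by Axler, Chang and Sarason \cite{ACS} and Volberg \cite{Vol}. Zheng \cite{Zheng} gave a criterion in terms of reproducing kernels, and Schatten classes were considered in \cite{VI}. The equivalence (i)$\Leftrightarrow$(ii) belongs to this circle of ideas. Its proof uses a rank one identity familiar from \cite{BH,Zheng}.

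For a single operator, boundedness can be tested on reproducing kernels by Bonsall's theorem \cite{Bonsall}. Schatten classes can be tested on the kernels and their derivatives, as shown by Smith \cite{Smith} on the basis of Peller's description \cite[Chapter~6]{Peller}; see also \cite{HS}. Theorem~\ref{thm.b} is a localized form of Bonsall's theorem. Its proof starts from the usual splitting of a Hankel form into two Carleson type terms, as in \cite{Treil}. Lemma~\ref{lma.c1} is in the spirit of Pekarskii's inequalities for rational functions \cite{Pek}.

\subsection{The structure of the paper}
Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections~\ref{sec.b}, \ref{sec.c} and \ref{sec.d}. Section~\ref{sec.e} contains estimates of $\calN_k$ for concrete classes of symbols. In Section~\ref{sec.f} we settle a case left open in \cite[Section~7]{PY1}.

\subsection{Notation}
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $T_\varphi$ for multiplication by $\varphi\in H^\infty$ in $H^2$, and $\1_\Omega$ for multiplication by the indicator of a set $\Omega$. We use freely the inequality
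$$
n(\eps_1+\eps_2;A_1+A_2)\le n(\eps_1;A_1)+n(\eps_2;A_2)
$$
and the standard properties of $\Sch_{p,\infty}$ and $\Sch^0_{p,\infty}$ from \cite[Section~11.6]{BSbook}. In Section~\ref{sec.b} the letter $C$ denotes absolute constants, and powers of $k$ are absorbed in $C^k$. In later sections $C$ may depend on $k$, $p$ and the given operators.

\section{Proof of Theorem~\ref{thm1}}\label{sec.b}

\subsection{Preliminaries}
Let $A=H(\omega)$, $\rho=\rho(\cdot\,;\omega)$ and $(Jv)(\zeta)=\overline{v(\bar\zeta)}$. Then $J$ is an antiunitary involution of $H^2$ and
$$
(Au,Jv)=\Lambda(uv),\qquad\text{where}\quad\Lambda(F)=\int_\bbT\omega(\bar\zeta)F(\zeta)\frac{|d\zeta|}{2\pi}.
$$
Consequently, for $u\in H^2$ and $\varphi\in H^\infty$,
\begin{equation}\label{b1}
A^*=JAJ,\qquad\|Au\|=\sup_{\|v\|=1}|\Lambda(uv)|,\qquad\|A(\varphi u)\|\le\|\varphi\|_\infty\|Au\| .
\end{equation}

\begin{lemma}\label{lma.b1}
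\begin{enumerate}[\rm(a)]
\item $\|Ag_{j,z}\|\le\rho(z)$ for $j\ge k$.
\item If $|z-z'|\le\frac12\min\{\delta(z),\delta(z')\}$, then $\mu(z')\le C^k\mu(z)$.
\item $\calN_k(t\eps)\le t^{-1/(2k+2)}\calN_k(\eps)$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{b1}, since $|g_{j,z}|\le|g_z|$ and $|g_{z'}|\le C^k|g_z|$, respectively. For (c), let $z,z'$ lie on the same radius with $\delta(z')=s\delta(z)$, $s\ge1$. Then $|1-\bar z\zeta|/|1-\bar z'\zeta|\le2-1/s\le s$, and so $\mu(z')\le s^{2k+2}\mu(z)$. The map $z'\mapsto z$ multiplies $\lambda$ by $s$. It remains to take $s=t^{1/(2k+2)}$.
\end{proof}

Next we construct a resolution of the identity. Put $m=k+1$ and
\begin{equation}\label{b3}
h(t)=m^2\int_t^1(1-s)^{m-1}\Bigl(1-\frac ts\Bigr)^{m-1}\frac{ds}s,\qquad
G_z(\zeta)=\frac{\delta\,\sqrt{rh(r^2)/\pi}}{(1-\bar z\zeta)^{m+1}} .
\end{equation}

\begin{lemma}\label{lma.b2}
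We have $G_z=\varkappa(z)g_{k+1,z}$ with $0\le\varkappa\le C^k$, and
$$
\int_\bbD|(u,G_z)|^2d\lambda(z)=\|u\|^2,\qquad u\in H^2 .
$$
\end{lemma}

\begin{proof}
The first claim follows from $h(t)\le m^2(1-t)^{2m-2}\log(1/t)$ and $r\log(1/r)\le\delta$. The function $h$ is the multiplicative convolution of $m(1-t)^{m-1}$ with itself. Hence $\int_0^1t^nh(t)\,dt=\binom{n+m}m^{-2}$. Since $(1-\bar z\zeta)^{-m-1}=\sum_n\binom{n+m}m\bar z^n\zeta^n$, the second claim follows by integration in polar coordinates.
\end{proof}

Let $V:L^2(\bbD,\lambda)\to H^2$ be the adjoint of the isometry $u\mapsto(u,G_z)$. Thus $VV^*=I$, and $Vc=\int c(z)G_z\,d\lambda(z)$ for compactly supported $c$.

\subsection{Two estimates in the half-plane}
In this subsection $z=x+iy$ and $w=\xi+i\eta$ are points of the upper half-plane $\Pi$, $dA$ is the area, and $d\nu(z)=y^{-2}dA(z)$. We put
$$
I_z=(x-y,x+y),\qquad Q_z=\{w\in\Pi:|w-x|<y\},
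$$
and denote by $\calM$ the uncentered Hardy--Littlewood maximal operator on $\bbR$.

\begin{lemma}\label{lma.b3}
Let $b\in L^\infty(\Pi)$ and $d\sigma=|b(w)|^2\eta^{-1}dA(w)$. Let $\Omega$ be a relatively compact Borel subset of $\Pi$ such that $\sigma(Q_{x+5iy})\le M^2y$ for $z\in\Omega$. Suppose that $\psi\in C^1(\overline\Pi)$ vanishes for $|w|\ge1$, that $|\nabla\psi|\le1$, and that $\int_\bbR\psi=0$. For $c\in L^2(\Omega,\nu)$ put
$$
u(w)=\int_\Omega c(z)\,y^{-1/2}\psi\Bigl(\frac{w-x}y\Bigr)d\nu(z).
$$
Then for all $v\in H^2(\Pi)$
\begin{equation}\label{b4}
\int_\Pi|b|\bigl(|u||v'|+|\nabla u||v|\bigr)dA\le CM\|c\|\|v\| .
\end{equation}
\end{lemma}

\begin{proof}
For a function $\Phi\ge0$ on $\bbR$ define
$$
\Phi^\sharp(w)=\sup\Bigl\{\inf_{I_z}\Phi:\ z\in\Omega,\ w\in Q_z\Bigr\},\qquad\sup\varnothing=0 .
$$
The set $\{\Phi^\sharp>t\}$ is a union of half-discs $Q_z$ with $z\in\Omega$ and $I_z\subset\{\Phi>t\}$. Vitali's lemma selects disjoint intervals among these $I_z$ such that the corresponding $Q_{x+5iy}$ cover the union. Hence $\sigma\{\Phi^\sharp>t\}\le M^2|\{\Phi>t\}|$, and
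\begin{equation}\label{b5}
\int(\Phi^\sharp)^2d\sigma\le M^2\|\Phi\|^2_{L^2(\bbR)} .
\end{equation}
Both $u(w)$ and $\nabla u(w)$ vanish unless $w\in Q_z$ for some $z\in\Omega$. For such $w$ choose $z_0=x_0+iy_0\in\Omega$ with $w\in Q_{z_0}$ so that every $z\in\Omega$ with $w\in Q_z$ has $y>y_0/2$.

\emph{The first term.} Since $|\widehat\psi(t)|\le C\min\{|t|,|t|^{-1}\}$ for the Fourier transform of $\psi|_\bbR$, Plancherel's theorem and duality give $\|u\|_{L^2(\bbR)}\le C\|c\|$. The function
$$
\Sigma(s)=\Bigl(\int_{z\in\Omega,\ |s-x|<5y}|c(z)|^2y^{-1}d\nu(z)\Bigr)^{1/2}
$$
satisfies $\|\Sigma\|^2_{L^2(\bbR)}=10\|c\|^2$. Take a smooth $\varphi$ supported in $I_{z_0}$ with $\int\varphi=1$ and $|\varphi'|\le Cy_0^{-2}$, and consider
$$
\Delta(z)=\psi\Bigl(\frac{w-x}y\Bigr)-\int_\bbR\psi\Bigl(\frac{s-x}y\Bigr)\varphi(s)\,ds,\qquad z\in\Omega .
$$
It vanishes unless $|x-x_0|<y+y_0$. If $y>y_0/2$, then $|\Delta|\le Cy_0/y$. If $y\le y_0/2$, the first summand is zero by the choice of $z_0$, and $|\Delta|\le C(y/y_0)^2$ because $\int_\bbR\psi=0$. In both cases
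$$
|\Delta(z)|\le\frac C{y_0}\min\Bigl\{\frac y{y_0},\frac{y_0}y\Bigr\}\,\bigl|\{s:|s-x_0|<2y_0,\ |s-x|<5y\}\bigr| .
$$
Now $u(w)-\int u\varphi=\int_\Omega c\,y^{-1/2}\Delta\,d\nu$. Fubini's theorem and the Cauchy--Schwarz inequality on each cone $|s-x|<5y$ yield
$$
|u(w)|\le\frac C{y_0}\int_{|s-x_0|<2y_0}(|u|+\Sigma)\,ds\le C\Phi^\sharp(w),\qquad\Phi=\calM(|u|+\Sigma).
$$
By \eqref{b5}, $\int|u|^2d\sigma\le CM^2\|c\|^2$. As $\int|v'|^2\eta\,dA=\|v\|^2/4$, the first term of \eqref{b4} is estimated.

\emph{The second term.} It does not exceed $\int_\Omega|c|\,y^{-3/2}\int_{Q_z}|bv|\,dA\,d\nu$. Moreover,
$$
\Bigl(\int_{Q_z}|bv|\,dA\Bigr)^2\le\int_{Q_z}\eta^{-1/2}dA\int_{Q_z}|v|^2\eta^{3/2}d\sigma\le4y^{3/2}\int_{Q_z}|v|^2\eta^{3/2}d\sigma .
$$
So the square of the second term is at most
\begin{equation}\label{b6}
4\|c\|^2\int_\Pi|v(w)|^2\Bigl(\int_{z\in\Omega,\ w\in Q_z}(\eta/y)^{3/2}d\nu(z)\Bigr)d\sigma(w).
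\end{equation}
The inner integral is at most $C(\eta/y_0)^{3/2}$. For $s\in I_{z_0}$, the Poisson kernel of $w$ is at most $16y_0/\eta$ times that of $s+iy_0$. By Jensen's inequality, therefore,
$$
|v(w)|^{4/3}\le C(y_0/\eta)\,\calM(|v|^{4/3})(s),\qquad s\in I_{z_0}.
$$
Thus the integrand in \eqref{b6} is at most $C\Phi^\sharp(w)^2$, where now $\Phi=(\calM|v|^{4/3})^{3/4}$. Since $\calM$ is bounded in $L^{3/2}$, we have $\|\Phi\|_{L^2}\le C\|v\|$, and \eqref{b5} completes the proof.
\end{proof}

Let $\bL(F)=\int_\bbR\boldsymbol\omega F\,ds$ with $\boldsymbol\omega\in L^\infty(\bbR)$, and put
$$
\bg_{j,z}(s)=\frac{y^{j+1/2}}{(s-\bar z)^{j+1}},\qquad
\brho(z)=\sup\{|\bL(\bg_{k,z}v)|:v\in H^2(\Pi),\ \|v\|=1\}.
$$

\begin{lemma}\label{lma.b4}
Let $\Omega$ be a relatively compact Borel subset of $\Pi$, let $c\in L^2(\Omega,\nu)$, and let $u=\int_\Omega c(z)\bg_{k+1,z}\,d\nu(z)$. Then
$$
|\bL(uv)|\le C^k\|c\|\|v\|\sup_\Omega\brho,\qquad v\in H^2(\Pi).
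$$
\end{lemma}

\begin{proof}
By homogeneity and density it suffices to obtain the bound $C^k\|c\|\|v\|$ when $\brho\le1$ on $\Omega$ and $v$ is rational. Then $F=uv$ is analytic near $\overline\Pi\cup\{\infty\}$ and $F'\in L^1(\Pi,dA)$. Put $N=k+2$. Cauchy's formula in $\xi$, followed by integration by parts in $\eta$, gives
$$
F(s)=\frac{(2i)^N}\pi\int_\Pi F'(w)\frac{\eta^N}{(s-\bar w)^{N+1}}\,dA(w),\qquad s\in\bbR .
$$
Hence, with the bounded function $b(w)=\bL(\eta^N(\cdot-\bar w)^{-N-1})$,
\begin{equation}\label{b7}
|\bL(uv)|\le C^k\int_\Pi|b|\bigl(|u||v'|+|u'||v|\bigr)dA .
\end{equation}

We first estimate $d\sigma=|b|^2\eta^{-1}dA$. Expanding $(s-\bar z)^{k+1}$ in powers of $s-\bar w$, we get
$$
b(w)=y^{-k-1/2}\sum_{j=0}^{k+1}\binom{k+1}j(\bar w-\bar z)^{k+1-j}\eta^{j-1/2}\,\bL(\bg_{k,z}\bg_{N-j,w}).
$$
For $w\in Q_z$ this implies $|b(w)|^2\le C^k(y/\eta)\sum_{j=1}^N|\bL(\bg_{k,z}\bg_{j,w})|^2$. For $f\in H^2(\Pi)$ and $j\ge1$, Plancherel's theorem gives
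$$
\int_\Pi|(f,\bg_{j,w})|^2d\nu(w)=\frac{4\pi^2(2j-1)!}{4^jj!^2}\|f\|^2\le C\|f\|^2 .
$$
Taking for $f$ the vector that represents the functional $\bL(\bg_{k,z}\,\cdot)$, we find that $\sigma(Q_z)\le C^ky\brho(z)^2$ for all $z\in\Pi$. For $t\ge1$ we have $|\bg_{k,x+ity}|\le t^{k+1/2}|\bg_{k,z}|$, and so $\brho(x+ity)\le t^{k+1/2}\brho(z)$. Therefore
\begin{equation}\label{b8}
\sigma(Q_{x+5ity})\le C^kt^{2k+1}\cdot ty,\qquad z\in\Omega,\quad t\ge1 .
\end{equation}

Next we decompose $u$. We have $\bg_{k+1,z}(w)=y^{-1/2}\Psi((w-x)/y)$ with $\Psi(w)=(w+i)^{-N}$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|w|\le1/2$ and to $0$ for $|w|\ge1$. Put $\Psi_{-1}=0$ and
$$
\Psi_n(w)=\chi(2^{-n}w)(\Psi(w)-a_n),\qquad n\ge0,
$$
where the constant $a_n$ is chosen so that $\int_\bbR\Psi_n=0$. Since $\int_\bbR\Psi=0$, we have $|a_n|\le C^k2^{-nN}$. The functions $\psi_n(w)=2^{nN}(\Psi_n-\Psi_{n-1})(2^nw)$ vanish for $|w|\ge1$, have zero integral over $\bbR$, and satisfy $|\nabla\psi_n|\le C^k$ on $\overline\Pi$. Thus $u=\sum_{n\ge0}2^{-nN}u_n$, with convergence in $C^1(\overline\Pi)$, where
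$$
u_n(w)=\int_\Omega c(z)\,y^{-1/2}\psi_n\Bigl(\frac{w-x}{2^ny}\Bigr)d\nu(z).
$$
After the substitution $y'=2^ny$, the function $C^{-k}u_n$ has the form required in Lemma~\ref{lma.b3}, with a coefficient of norm $2^n\|c\|$. By \eqref{b8} we can take $M=C^k2^{n(k+1/2)}$. So the right side of \eqref{b7} is at most
$$
C^k\sum_{n\ge0}2^{-n(k+2)}\,2^n\,2^{n(k+1/2)}\|c\|\|v\|\le C^k\|c\|\|v\| .\qedhere
$$
\end{proof}

\subsection{Testing on a subset of the disc}
We return to the operator $A=H(\omega)$ on the circle.

\begin{theorem}\label{thm.b}
For every Borel set $\Omega\subset\bbD$ we have $\|AV\1_\Omega\|\le C^k\sup_\Omega\rho$.
\end{theorem}

\begin{proof}
We may assume that $\rho\le1$ on $\Omega$ and that $\Omega$ is relatively compact. Points of $\Omega$ will be denoted by $a$. By Lemmas~\ref{lma.b1}(a) and \ref{lma.b2}, the part of $\Omega$ in $|a|<1/2$ contributes an operator of Hilbert--Schmidt norm at most $C^k$. The upper and lower halves of the remaining annulus are treated in the same way. So suppose that $|a|\ge1/2$ and $\operatorname{Im}a\ge0$ on $\Omega$.

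Let $\zeta_*$ be one of the points $\zeta_1=e^{-i\pi/3}$, $\zeta_2=e^{-2i\pi/3}$, and let $\phi(s)=\zeta_*(s-i)/(s+i)$. The map $Uu=\pi^{-1/2}(s+i)^{-1}u\circ\phi$ is unitary from $H^2$ onto $H^2(\Pi)$. We have $\Lambda(uv)=\bL(Uu\cdot Uv)$ with the bounded function $\boldsymbol\omega(s)=\omega(\overline{\phi(s)})(s+i)/(s-i)$.

For $a=\phi(z)\in\Omega$ we have $1\le|z+i|\le3$. Hence $\delta(a)\asymp y$ and $d\lambda(a)\asymp d\nu(z)$, with absolute constants. The identities
$$
1-\bar a\phi(s)=\frac{2i(\bar z-s)}{(\bar z-i)(s+i)},\qquad\zeta_*-\phi(s)=\frac{2i\zeta_*}{s+i}
$$
show that for $j=k$ and $j=k+1$
$$
U\bigl[(\zeta_*-\zeta)^jg_{j,a}\bigr]=\gamma_j(a)\,\bg_{j,z},\qquad C^{-k}\le|\gamma_j(a)|\le C^k .
$$
The case $j=k$ and \eqref{b1} give $\brho\le C^k$ on $\phi^{-1}(\Omega)$. The case $j=k+1$ and Lemma~\ref{lma.b4} then give
$$
\bigl\|A\bigl((\zeta_*-\zeta)^{k+1}Vc\bigr)\bigr\|\le C^k\|c\|,\qquad c\in L^2(\Omega,\lambda).
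$$
Finally, $\zeta_1-\zeta_2=1$. Expanding $((\zeta_1-\zeta)-(\zeta_2-\zeta))^{2k+2}$, we obtain
$$
1=\varphi_1(\zeta)(\zeta_1-\zeta)^{k+1}+\varphi_2(\zeta)(\zeta_2-\zeta)^{k+1}
$$
with polynomials $\varphi_1,\varphi_2$ bounded by $C^k$ in $\bbD$. By \eqref{b1}, $\|AVc\|\le C^k\|c\|$.
\end{proof}

\begin{lemma}\label{lma.b5}
If $\rho\le\mu$ on a Borel set $\Omega\subset\bbD$, then
$$
n(C^k\eps;AV\1_\Omega)\le Ck\,\calN_k(\eps),\qquad\eps>0 .
$$
\end{lemma}

\begin{proof}
We may assume that $\calN_k(\eps)<\infty$. Cut each annulus $2^{-j-1}<\delta\le2^{-j}$, $j\ge0$, into $4$ rings of equal width and $2^{j+6}$ equal sectors. The resulting cells $D$ satisfy $\diam D\le\frac12\inf_D\delta$ and $\lambda(D)\asymp1$. Put $\mu_D=\inf_D\mu$, and call $D$ heavy if $\mu_D>\eps$. The number $N$ of heavy cells is at most $C\calN_k(\eps)$. On all other cells $\mu\le C^k\eps$ by Lemma~\ref{lma.b1}(b). By Theorem~\ref{thm.b}, they contribute together an operator of norm at most $C^k\eps$.

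Let $D$ be a heavy cell and $a\in D\cap\Omega$. For $z\in D$,
$$
G_z=\varkappa(z)\Bigl(\frac{\delta(z)}{\delta(a)}\Bigr)^{k+3/2}\sum_{j\ge0}\binom{j+k+1}j\Bigl(\frac{\bar z-\bar a}{\delta(a)}\Bigr)^j\zeta^jg_{k+1+j,a}.
$$
Here $\binom{j+k+1}j2^{-j}\le4^{k+2}(2/3)^j$ and $\|A(\zeta^jg_{k+1+j,a})\|\le\rho(a)\le C^k\mu_D$. Thus
$$
AV\1_{D\cap\Omega}=\sum_{j\ge0}R_{D,j},\qquad\operatorname{rank}R_{D,j}\le1,\qquad\|R_{D,j}\|\le C^k(2/3)^j\mu_D .
$$
The sum, over all heavy cells, of the terms with $(2/3)^j\mu_D\le\eps$ has trace norm at most $C^k\eps N$. So it has at most $N$ singular values above $C^k\eps$. The number of the remaining terms is at most
$$
N+C\int_{\{\mu>\eps\}}\log\frac\mu\eps\,d\lambda=N+C\int_1^\infty\calN_k(t\eps)\frac{dt}t\le Ck\,\calN_k(\eps)
$$
by Lemma~\ref{lma.b1}(c).
\end{proof}

\subsection{Construction of the projections}

\begin{proof}[Proof of Theorem~\ref{thm1}]
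Let $\iota(z)$ be the smallest index $\ell$ for which $\rho_\ell(z)$ is maximal. Then $\rho_\ell\le\mu$ on $\Omega_\ell=\{\iota\ne\ell\}$. The self-adjoint operator $X=V\iota V^*$ has spectrum in $[1,L]$. Let $E_\ell$ be its spectral projection for $[\ell-\frac12,\ell+\frac12)$, and let $F_\ell=JE_\ell J$.

We have $I-E_\ell=(X-\ell)Y_\ell$, where $Y_\ell$ is a function of $X$ with $\|Y_\ell\|\le2$. Since $VV^*=I$,
$$
H_\ell(I-E_\ell)=(H_\ell V\1_{\Omega_\ell})\,(\iota-\ell)V^*Y_\ell .
$$
Lemma~\ref{lma.b5} gives $n(LC^k\eps;H_\ell(I-E_\ell))\le Ck\,\calN_k(\eps)$. By \eqref{b1}, the adjoint of $(I-F_\ell)H_\ell$ is $JH_\ell(I-E_\ell)J$, so it obeys the same bound. If $H_\ell$ is self-adjoint, so does $(I-E_\ell)H_\ell$. Now \eqref{a5} follows from
$$
K_\ell=H_\ell(I-E_\ell)+(I-F_\ell)H_\ell E_\ell .
$$
The operators $H_\ell-K_\ell=F_\ell H_\ell E_\ell$ act between mutually orthogonal subspaces, and therefore
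$$
n\Bigl(\tau;H-\sum_\ell K_\ell\Bigr)=\sum_\ell n(\tau;H_\ell-K_\ell).
$$
Together with \eqref{a5}, this yields \eqref{a6} after an increase of $C$. To obtain \eqref{a3}, take $\eps$ in \eqref{a6} to be a small fixed multiple of $\tau$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec.c}

\subsection{A converse theorem on asymptotic orthogonality}
The following result holds for arbitrary compact operators in a Hilbert space.

\begin{theorem}\label{thm.c}
Let $p\ne2$ and $A_1,\dots,A_L\in\Sch_{p,\infty}$. If all sums $\pm A_1\pm\dots\pm A_L$ are $p$-localized, then $A_j^*A_\ell\in\Sch^0_{p/2,\infty}$ for $j\ne\ell$.
\end{theorem}

\begin{proof}
Put $r=p/2$, fix $R>1$, and let $\psi(t)=\min\{(t-1)_+,R\}$. Define a convex function $\phi$ on $[0,\infty)$ by $\phi(0)=0$ and
$$
\phi'=\psi\quad\text{if }r>1,\qquad\phi'=\psi-R\quad\text{if }r<1 .
$$
In both cases $\int_0^\infty|\phi'(t)|t^{-r}dt<\infty$; this is where $p\ne2$ is used. For $0\le Y\in\Sch_{r,\infty}$, the operator $\phi(Y/\eps)$ is therefore of trace class, and
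$$
\Phi_\eps(Y):=\Tr\phi(Y/\eps)=\int_0^\infty\phi'(t)\,n(t\eps;Y)\,dt .
$$
The functional $\Phi_\eps$ is convex, as one sees by applying Jensen's inequality in an eigenbasis of a convex combination.

Let $Y_1=(A_j^*A_\ell)_{j,\ell=1}^L$, and let $Y_0$ be the diagonal part of this operator matrix. For a choice of signs put $A=\sum\pm A_\ell$. The functions $\eps^rn(t\eps;AA^*)$ and $\eps^rn(t\eps;Y_0)$ of $t$ are non-increasing and bounded by $Ct^{-r}$. By Helly's theorem, every sequence $\eps\to0$ has a subsequence along which both converge pointwise. By \eqref{a3}, the two limits agree at their points of continuity. Dominated convergence now gives
$$
\Phi_\eps(AA^*)=\Phi_\eps(Y_0)+o(\eps^{-r}).
$$
The mean of $AA^*$ over all choices of signs is $\sum A_\ell A_\ell^*$, which has the same non-zero eigenvalues as $Y_1$. By convexity,
\begin{equation}\label{c1}
\Phi_\eps(Y_1)\le\Phi_\eps(Y_0)+o(\eps^{-r}).
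\end{equation}

Since $0\le\psi'\le1$, we have
\begin{equation}\label{c2}
\phi(t)-\phi(s)-\phi'(s)(t-s)\ge\tfrac12(\psi(t)-\psi(s))^2,\qquad s,t\ge0 .
\end{equation}
Choose an orthonormal eigenbasis $\{e_i\}$ of $Y_0$ in which each vector has only one non-zero component. Write $Y_0e_i=\eps t_ie_i$; then also $(Y_1e_i,e_i)=\eps t_i$. Integrate \eqref{c2}, with $s=t_i$, against the spectral measure of $Y_1/\eps$ at $e_i$. The linear term drops out. Summing over $i$ and using \eqref{c1}, we obtain
$$
\|\psi(Y_1/\eps)-\psi(Y_0/\eps)\|_2^2\le2\bigl(\Phi_\eps(Y_1)-\Phi_\eps(Y_0)\bigr)=o(\eps^{-r}).
$$
Now $t=\psi(t)+\min\{t,1\}+(t-R-1)_+$. So $(Y_1-Y_0)/\eps$ is the sum of the operator just estimated, an operator of norm at most $1$, and an operator of rank at most $C(R\eps)^{-r}$. Hence
$$
\limsup_{\eps\to0}\eps^rn(2\eps;Y_1-Y_0)\le CR^{-r},
$$
with $C$ independent of $R$. Thus $Y_1-Y_0\in\Sch^0_{r,\infty}$, and the same is true of its entries.
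\end{proof}

\subsection{Blaschke products}
Put $q=1/(k+1/2)<1$. For a finite Blaschke product $B$, let $P_B=I-T_BT_B^*$. This is an orthogonal projection of rank $\deg B$.

\begin{lemma}\label{lma.c1}
There is a function $f_B\ge0$ such that
$$
\|P_Bg_z\|^q\le\delta f_B(\theta),\quad z=re^{i\theta},\qquad\int_{-\pi}^\pi f_B\,d\theta\le C\deg B,
$$
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
For constant $B$ take $f_B=0$. Otherwise let $a_j$ be the zeros of $B$, and put
$$
\beta_j(z)=\frac{z-a_j}{1-\bar a_jz},\qquad h_j(z)=\frac{(1-|a_j|^2)^{1/2}}{1-\bar a_jz},\qquad f_j(\theta)=\frac{(1-|a_j|)^{q/2}}{|1-\bar a_je^{i\theta}|^{1+q/2}} .
$$
The functions $e_j=h_j\beta_1\cdots\beta_{j-1}$ form an orthonormal basis in the range of $P_B$, and $\int f_j\,d\theta\le C$. From $2|1-\bar a_jz|\ge|1-\bar a_je^{i\theta}|\ge1-|a_j|$ we get
$$
|\beta_j^{(n)}(z)|\le Cf_j(\theta)^n\quad(1\le n\le k),\qquad|h_j^{(n)}(z)|\le Cf_j(\theta)^{n+1/2}\quad(0\le n\le k).
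$$
Put $f=1+\sum f_j$. In each term of the Leibniz formula at most $k$ of the factors $\beta_j$ are differentiated, and the others are bounded by $1$. Hence $|(z^ke_j)^{(k)}|\le Cf_j^{1/2}f^k$. Since $(e_j,g_z)=\delta^{k+1/2}(z^ke_j)^{(k)}/k!$, it follows that $\|P_Bg_z\|^2\le C(\delta f)^{2k+1}$. So we can take $f_B=Cf$.
\end{proof}

We use the theorems of Adamyan--Arov--Krein and Kronecker \cite[Chapters~1 and 4]{Peller} in the following form. For a compact Hankel operator $A$ and $t>0$ there is a finite Blaschke product $B$ with
\begin{equation}\label{c3}
\deg B\le n(t;A),\qquad\|AT_B\|\le t .
\end{equation}

\begin{lemma}\label{lma.c2}
Let $A\in\Sch_{p,\infty}$ be a Hankel operator and $p>q$. For each $t>0$ there is a decomposition $A=A'+A''$ such that
\begin{equation}\label{c4}
\|A''\|\le t,\qquad\lambda\{\|A'g_z\|>\eps\}\le C\eps^{-q}t^{q-p}\quad\text{for all }\eps>0 .
\end{equation}
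In particular,
\begin{equation}\label{c5}
\lambda\{\|Ag_z\|>\eps\}\le C\eps^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$ let $B_j$ be given by \eqref{c3} at the level $2^jt$; for large $j$ we take $B_j=1$. Put $\Theta_j=\prod_{i\ge j}B_i$ and $P_j=P_{\Theta_j}$. The projections $P_j$ decrease to zero, $\|A(I-P_j)\|\le2^jt$, and $\deg\Theta_j\le C(2^jt)^{-p}$. Set
$$
A''=A(I-P_0),\qquad A'=AP_0=\sum_{j\ge0}A(I-P_{j+1})P_j .
$$
As $q<1$, Lemma~\ref{lma.c1} gives $\|A'g_z\|^q\le\delta f(\theta)$, where $f=\sum_j(2^{j+1}t)^qf_{\Theta_j}$ and $\int f\,d\theta\le Ct^{q-p}$. Integration in $r$ shows that $\lambda\{\delta f>\eps^q\}\le\eps^{-q}\int f\,d\theta$. This proves \eqref{c4}. Taking both parameters in \eqref{c4} equal to $\eps/2$, we obtain \eqref{c5}.
\end{proof}

\subsection{Products of Hankel operators}

\begin{lemma}\label{lma.c3}
Let $M_1,M_2$ be compact Hankel operators and $X=M_1^*M_2$. Then
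$$
\lambda\{\|M_1g_z\|\|M_2g_z\|>5t\}\le Ct^{-2}\|X\|^2n(t;X),\qquad t>0,
$$
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $S=T_\zeta$. For a bounded operator $Y$ put $\Psi_z(Y)=T_{g_z}^*(Y-S^*YS)T_{g_z}$. Since $M_\ell S=S^*M_\ell$, we have $X-S^*XS=M_1^*(I-SS^*)M_2$, where $I-SS^*$ is the projection onto constants. By \eqref{b1}, the functional $u\mapsto(M_\ell(g_zu),1)$ has norm $\|M_\ell g_z\|$. Hence
$$
\|\Psi_z(X)\|=\|M_1g_z\|\|M_2g_z\| .
$$
We claim that
\begin{equation}\label{c6}
\|\Psi_z(Y)\|\le4\|Y\|,\qquad\int_\bbD\|\Psi_z(Y)\|_2^2\,d\lambda\le C\|Y\|_2^2 .
\end{equation}
With $S_\theta=e^{-i\theta}S$ we have $Y-S^*YS=(I-S_\theta)^*Y+S_\theta^*Y(I-S_\theta)$. The first bound follows, because $|g_z|\le\delta^{-1/2}$ and $|(1-e^{-i\theta}\zeta)g_z|\le2\delta^{1/2}$.

If $Y$ has the integral kernel $Y(\zeta,\zeta')$, then $\Psi_z(Y)$ is the compression to $H^2$ of the operator with the kernel $\overline{g_z(\zeta)}(1-\bar\zeta\zeta')g_z(\zeta')Y(\zeta,\zeta')$. As $k\ge1$,
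$$
\int_\bbD|g_z(\zeta)g_z(\zeta')|^2d\lambda\le\int_\bbD\frac{dr\,d\theta}{\max\{|z-\zeta|,|z-\zeta'|\}^4}\le\frac C{|\zeta-\zeta'|^2},
$$
and the second bound follows.

Finally, write $X=X'+X''$ with $\|X''\|\le t$ and $\|X'\|_2^2\le\|X\|^2n(t;X)$, and apply \eqref{c6} and Chebyshev's inequality.
\end{proof}

\subsection{Conclusion of the proof}
Changes of signs do not affect $\calN_k$, so (i)$\Rightarrow$(iii) is contained in Theorem~\ref{thm1}. For $p\ne2$, Theorem~\ref{thm.c} gives (iii)$\Rightarrow$(ii). If (i) holds, then $K_\ell\in\Sch^0_{p,\infty}$ by \eqref{a5}, and for $j\ne\ell$
$$
H_j^*H_\ell=K_j^*H_\ell+(H_j-K_j)^*K_\ell\in\Sch^0_{p/2,\infty}.
$$

It remains to prove (ii)$\Rightarrow$(i), and we may take $L=2$. Fix $R>1$. Let $B_\ell$ be given by \eqref{c3} for $H_\ell$ at the level $R\eps$. The operators $M_\ell=H_\ell T_{B_\ell}$ are Hankel, $\|M_\ell\|\le R\eps$, and $M_1^*M_2=T_{B_1}^*H_1^*H_2T_{B_2}$. Lemma~\ref{lma.c3} with $t=\eps^2/20$ gives
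\begin{equation}\label{c7}
\lambda\bigl\{\min_\ell\|M_\ell g_z\|>\eps/2\bigr\}\le CR^4\,n(\eps^2/20;H_1^*H_2)=o(\eps^{-p}).
\end{equation}
We also have $M_\ell=T_{JB_\ell}^*H_\ell$. So with $P=P_{JB_\ell}$, a projection of rank at most $C(R\eps)^{-p}$,
\begin{equation}\label{c8}
\rho_\ell(z)\le\|M_\ell g_z\|+\|PH_\ell g_z\| .
\end{equation}

Split $H_\ell=A'+A''$ by Lemma~\ref{lma.c2} with $t=R^{p/4}\eps$. Integration in polar coordinates shows that $\int|(u,g_z)|^2d\lambda\le C\|u\|^2$ for $u\in H^2$. Therefore
$$
\int_\bbD\|PA''g_z\|^2d\lambda\le C\|PA''\|_2^2\le Ct^2(R\eps)^{-p}.
$$
Together with \eqref{c4}, this yields
$$
\lambda\{\|PH_\ell g_z\|>\eps/2\}\le C\bigl(R^{-p(p-q)/4}+R^{-p/2}\bigr)\eps^{-p},
$$
where $C$ does not depend on $R$ or $\eps$. Combine this with \eqref{c7} and \eqref{c8}, and let first $\eps\to0$ and then $R\to\infty$. We obtain (i). \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec.d}

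\subsection{The logarithmic means}
Put $\eps=N^{-1/2}$, $\rho_*=\max_\ell\rho_\ell$ and $\Omega=\{\rho_*>\eps\}$. By \eqref{c5},
\begin{equation}\label{d1}
\lambda(\Omega)\le CN,\qquad\int_\Omega\rho_*\,d\lambda\le C/\eps .
\end{equation}
Let $A$ be any of the operators $H,H_1,\dots,H_L$. We claim that
\begin{equation}\label{d2}
\sum_{n\le N}s_n(A)^2=\int_\Omega\|AG_z\|^2d\lambda+O(1).
\end{equation}
The integral equals $\|AV\1_\Omega\|_2^2=\Tr(A^*AT)$, where $T=V\1_\Omega V^*$ satisfies $0\le T\le I$ and $\Tr T\le CN$. So it is at most $\sum_{n\le CN}s_n(A)^2\le\sum_{n\le N}s_n(A)^2+O(1)$.

Conversely, let $P$ be an orthogonal projection of rank $N$ with $\|PA\|_2^2=\sum_{n\le N}s_n(A)^2$. Since $VV^*=I$,
$$
\|PA\|_2^2=\|PAV\|_2^2\le\|AV\1_\Omega\|_2^2+N\|AV\1_{\bbD\setminus\Omega}\|^2 .
$$
The last term is $O(1)$ by Theorem~\ref{thm.b}, and \eqref{d2} is proved.

Subtract the formulas \eqref{d2} for the $H_\ell$ from that for $H$. What remains are the integrals of $2\operatorname{Re}(H_jG_z,H_\ell G_z)$, $j<\ell$, over $\Omega$. Where $\mu\le\eps$, these integrands are bounded by $C\eps\rho_*$. By \eqref{d1}, this part of $\Omega$ contributes $O(1)$. Part (a) follows.

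\subsection{An example}
For $0<a<1$ consider the orthonormal pair
$$
e_a(\zeta)=\frac{(1-a^2)^{1/2}}{1-a\zeta},\qquad\tilde e_a(\zeta)=\frac{\zeta-a}{1-a\zeta}\,e_a(\zeta).
$$
The Taylor coefficients of these functions have the form $c\,a^j$ and $(c'+c''j)a^j$ with real constants. Hence $(\cdot,e_a)e_a$ and $(\cdot,e_a)\tilde e_a+(\cdot,\tilde e_a)e_a$ are Hankel operators.

Both vectors tend weakly to zero as $a\to1$. Choose $a_n\to1$ so fast that the Gram matrix of the system $\{e_{a_n},\tilde e_{a_n}\}_{n\ge1}$ differs from $I$ by less than $1$ in the Hilbert--Schmidt norm. Let $Z:\ell^2\otimes\bbC^2\to H^2$ map the standard basis to this system. Then $Z$ is a compact perturbation of an isometry $Z_0$. Put
$$
H_\ell=Z(D\otimes\gamma_\ell)Z^*,\qquad D=\diag\{n^{-1/2}\},\quad
\gamma_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
These are Hankel operators of class $\Sch_{2,\infty}$, and they have bounded symbols by Nehari's theorem. Replacing $Z$ by $Z_0$ changes them by operators of class $\Sch^0_{2,\infty}$. Therefore
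$$
\lim_{n\to\infty}ns_n(c_1H_1+c_2H_2)^2=\|c_1\gamma_1+c_2\gamma_2\|_2^2=|c_1|^2+2|c_2|^2,
$$
which is \eqref{a2}. However, modulo $\Sch^0_{1,\infty}$ the product $H_1^*H_2$ equals $Z_0(D^2\otimes\gamma_1\gamma_2)Z_0^*$, whose singular values are $1/n$. So (ii) fails, and with it (i). \qed

\section{Applications: discrete case}\label{sec.e}

\subsection{Polynomial approximation}\label{sec.e1}
We have $Wg_z=\delta^{k+1/2}\zeta^{k+1}(\zeta-\bar z)^{-k-1}$. If $\mathsf P$ is a polynomial of degree at most $k$, then $\mathsf P(\zeta)(\zeta-\bar z)^{-k-1}$ is orthogonal to $H^2$. Hence
\begin{equation}\label{e1}
\rho(z;\omega)\le\delta^{k+1/2}\bigl\|(\zeta^{k+1}\omega-\mathsf P)(\zeta-\bar z)^{-k-1}\bigr\|_{L^2(\bbT)} .
\end{equation}
The left side does not change if $\omega$ is replaced by $P_+\omega$. After this replacement, equality holds for the Taylor polynomial of $\zeta^{k+1}P_+\omega$ at $\bar z$. This proves \eqref{a4}. Since $|\zeta-e^{-i\theta}|\le2|\zeta-\bar z|$ on $\bbT$, we also see from \eqref{e1} that
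\begin{equation}\label{e2}
|\zeta^{k+1}\omega-\mathsf P|\le M|\zeta-e^{-i\theta}|^k\ \text{ on }\bbT\quad\Longrightarrow\quad\rho(re^{i\theta};\omega)\le M(2\delta)^k .
\end{equation}

\subsection{Three classes of symbols}
Note that $\calN_k$ is at most the sum of the corresponding functions for the pairs $\omega_j,\omega_\ell$. So the conditions below can be combined, pair by pair.

\begin{theorem}\label{thm.e}
\begin{enumerate}[\rm(a)]
\item Suppose that each point of $\bbT$ has a neighborhood in which all $\omega_\ell$, with at most one exception, are of class $C^k$. Then $\calN_k(\eps)=O(\eps^{-1/k})$.
\item Suppose the same with real analyticity in place of $C^k$. Then there is a constant $M$ such that for all $\tau>0$ and $0<\eps<1/2$
\begin{align*}
n(\tau+\eps;H)&\le\sum_\ell n(\tau;H_\ell)+M\log(1/\eps),\\
\sum_\ell n(\tau+\eps;H_\ell)&\le n(\tau;H)+M\log(1/\eps).
\end{align*}
\item Let $L=2$ and $0<\beta\le1$. Suppose that $\omega_1\in C^\infty(\bbT\setminus\{1\})$ and that
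$$
|\partial_\theta^j\omega_1(e^{i\theta})|\le C_j|\theta|^{-j}\quad(j\ge0),\qquad|\omega_2(e^{i\theta})|\le C|\theta|^\beta
$$
for $0<|\theta|\le\pi$. Then $\calN_k(\eps)=O(\eps^{-1/k}\log(1/\eps))$ for every $k$. In particular, $H_1+H_2$ is $p$-localized for all $p>0$.
\end{enumerate}
\end{theorem}

In (c) no smoothness of $\omega_2$ is required, so its singular support may be the whole circle.

\begin{proof}
(a) By compactness and Taylor's formula, for each $\theta$ all symbols but one satisfy the hypothesis of \eqref{e2}, with $M$ independent of $\theta$. Hence $\mu\le M(2\delta)^k$, and
\begin{equation}\label{e3}
\calN_k(\eps)\le4\pi(M/\eps)^{1/k}.
\end{equation}

(b) For each $\theta$, all symbols but one extend analytically, with a uniform bound, to a disc of fixed radius centered at $e^{-i\theta}$. By Cauchy's estimates, \eqref{e2} and \eqref{e3} hold with $M=M_0^k$, where $M_0$ does not depend on $k$. Apply \eqref{a6} with $k=\lceil\log(1/\eps)\rceil$ and with $\eps L^{-2}C^{-k}$ in place of $\eps$.

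(c) Let $\mathsf P$ be the Taylor polynomial of degree $k-1$ of $\zeta^{k+1}\omega_1$ at $e^{-i\theta}$. The hypothesis of \eqref{e2} holds with $M=C|\theta|^{-k}$. This follows from Taylor's formula if $|\zeta-e^{-i\theta}|\le|1-e^{-i\theta}|/2$, and from estimating each term separately otherwise. Thus $\rho_1\le C(\delta/|\theta|)^k$.

Further, $|\omega_2(\zeta)|\le C(|\theta|+\delta)^\beta|\zeta-\bar z|/\delta$. So \eqref{e1} with $\mathsf P=0$ gives $\rho_2\le C(|\theta|+\delta)^\beta$. For $\eps<1/2$ these two bounds imply that $\delta\ge c\,\eps^{1/k}(|\theta|+\eps^{1/\beta})$ on $\{\mu>\eps\}$, with some $c>0$. Hence
$$
\calN_k(\eps)\le C\eps^{-1/k}\int_{-\pi}^\pi\frac{d\theta}{|\theta|+\eps^{1/\beta}}\le C\eps^{-1/k}\log(1/\eps).\qedhere
$$
\end{proof}

\begin{remark}
(i) The logarithm in (b) is optimal. Take $\omega_1=-\omega_2=\sum_{j\ge0}2^{-j}\zeta^j/(j+1)$. The least eigenvalue of the $n\times n$ Hilbert matrix is at least $e^{-Cn}$, so a bound of the same form holds for $s_n(H_1)$. Thus $n(2\eps;H_1)\ge c\log(1/\eps)$ for small $\eps$, whereas $H=0$.

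(ii) Widom \cite{Widom} showed that the Hankel matrix generated by $(j+1)^{-\gamma}$, $\gamma>1$, satisfies $\log s_n\sim-c_\gamma\sqrt n$ with $c_\gamma>0$. Its symbol $\sum(j+1)^{-\gamma}\zeta^j$ is bounded and is analytic on $\bbT\setminus\{1\}$. Let $\zeta_1,\dots,\zeta_L\in\bbT$ be distinct and $b_\ell\ne0$. By (b) with $\tau=\eps$, the Hankel matrix generated by $(j+1)^{-\gamma}\sum_\ell b_\ell\zeta_\ell^{-j}$ satisfies $\log s_n\sim-c_\gamma\sqrt{n/L}$.
\end{remark}

\section{Applications: local singularities of the kernel}\label{sec.f}

Let $\boldsymbol\Gamma(\bh)$ be the integral operator in $L^2(\bbR_+)$ with the kernel $\bh(t+s)$. Singularities of $\bh$ at $t=0$ and at $t_0>0$ both make the symbol singular at infinity. For this reason they are not allowed to occur together in \cite[Theorem~7.3]{PY1}, and it is suggested there that their contributions might not be independent. We show that they are independent.

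Let $m\ge0$ be an integer, $\alpha=m+1$ and $p=1/\alpha$. Let $a_1,\dots,a_L\in\bbR$ be distinct, and suppose that $\bh\in C^{m+2}(\bbR_+)$ satisfies
\begin{align*}
\bh(t)&=\sum_{\ell=1}^L\bigl(b_\ell t^{-1}|\log t|^{-\alpha}+\mathbf r_\ell(t)\bigr)e^{-ia_\ell t},&&t\ge2,\\
\bh(t)&=b_0t^{-1}|\log t|^{-\alpha}+\mathbf r_0(t),&&t\le1/2 .
\end{align*}
Here $b_\ell\in\bbC$, and $\mathbf r_\ell^{(j)}(t)=o(t^{-1-j}|\log t|^{-\alpha})$ for $0\le j\le m+2$, as $t\to\infty$ if $\ell\ge1$ and as $t\to0$ if $\ell=0$. Put $v(\alpha)=2^{-\alpha}\pi^{1-2\alpha}B(\frac1{2\alpha},\frac12)^\alpha$, where $B$ is the Beta function.

\begin{theorem}
Let $\bh$ be as above, and let $\mathbf a(t)=b(t_0-t)^m\1_{(0,t_0)}(t)$ with $b\in\bbC$ and $t_0>0$. Then
\begin{equation}\label{f1}
\lim_{n\to\infty}ns_n(\boldsymbol\Gamma(\mathbf a+\bh))^p=\frac{t_0}\pi(m!\,|b|)^p+\sum_{\ell=0}^L(v(\alpha)|b_\ell|)^p .
\end{equation}
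\end{theorem}

\begin{proof}
We use the following facts from \cite[Sections~2.4, 6 and 7]{PY1}. Up to a term of class $\Sch^0_{p,\infty}$, the operator $\boldsymbol\Gamma(\mathbf a+\bh)$ is unitarily equivalent to $H(\omega)$, where
$$
-\zeta\omega(\zeta)=b\,\boldsymbol\tau(x)+b_0\bsigma_0(x)+\sum_{\ell=1}^Lb_\ell\bsigma_\infty(x-a_\ell),\qquad\zeta=\frac{x-i/2}{x+i/2}.
$$
The functions on the right are bounded and are given by
$$
\boldsymbol\tau(x)=\int_0^{t_0}(t_0-t)^me^{ixt}dt,\qquad
\bsigma_\kappa(x)=2i\int_0^\infty\frac{\chi_\kappa(t)\sin xt}{t|\log t|^\alpha}\,dt,\quad\kappa=0,\infty .
$$
Here $\chi_0$ and $\chi_\infty$ are smooth cut-off functions for neighborhoods of $0$ and $\infty$, vanishing near $t=1$. For the $L+2$ terms of $\omega$ taken separately, the limits $\lim ns_n^p$ exist and are the terms on the right of \eqref{f1}.

The functions $\boldsymbol\tau$ and $\bsigma_0$ are smooth on $\bbR$. Integration by parts shows that $\bsigma_\infty$ is smooth for $x\ne0$ and decays rapidly at infinity with all its derivatives. So on the circle all pairs of terms have disjoint singular supports, except for the pair coming from $\bsigma_0$ and $\boldsymbol\tau$.

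For this pair we check the hypotheses of Theorem~\ref{thm.e}(c). Clearly $\boldsymbol\tau(x)=O(|x|^{-1})$. Apply a smooth dyadic partition of unity to the integral defining $\bsigma_0$. For $j\ge1$, the piece with $t\asymp2^{-n}$ contributes $O(2^{-nj}\min\{1,(2^{-n}|x|)^{-j-1}\})$ to $\bsigma_0^{(j)}(x)$. Summation over $n$ gives $\bsigma_0^{(j)}(x)=O(|x|^{-j})$. Since $x=-\frac12\cot(\theta/2)$ for $\zeta=e^{i\theta}$, these are the required bounds.

By parts (a) and (c) of Theorem~\ref{thm.e}, $\calN_k(\eps)=o(\eps^{-p})$ for $k>\alpha$. Now \eqref{f1} follows from Theorem~\ref{thm1}.
\end{proof}

\end{document}
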